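\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs, array}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\JJJ}{\mathcal{J}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}

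\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\title[Quasisimple groups and cyclic covers]{Quasisimple groups and cyclic covers of rationally connected threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc, Cheltsov, Duncan and Prokhorov proved that a finite quasi-simple group with non-trivial center acting faithfully on a rationally connected threefold is one of $\SL_2(\bF_7)$, $2.\Alt_5$, $2.\Alt_6$, $3.\Alt_6$ and $6.\Alt_6$.
We give a short proof of this theorem. Like the original one, it starts from Prokhorov's classification of simple groups. After that, its main tools are Kummer theory and one application of Nadel vanishing.
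\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finite subgroups of the plane Cremona group $\Cr_2(\CC)$ are well understood thanks to the work of Dolgachev and Iskovskikh \cite{DI}.
For the space Cremona group $\Cr_3(\CC)$, complete answers exist only for special classes of groups; see \cite{Loginov} and \cite{Fuentes} for recent results on abelian and almost simple groups.
It is natural to ask these questions for all rationally connected threefolds at once, since this class of varieties is closed under finite quotients.
For simple groups, Prokhorov obtained

\begin{theorem}[{\cite[Theorem~1.5]{Prokhorov}}]
\label{theorem:simple}
Let $\bar G$ be a finite non-abelian simple group of birational selfmaps of a rationally connected threefold, and suppose that $\bar G$ is none of $\Alt_5$, $\PSL_2(\bF_7)$, $\Alt_6$.
Then the threefold is $\bar G$-birational to a threefold $Y$ with a regular action of $\bar G$, where
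\begin{enumerate}
\item $Y=\PP^3$, and $\bar G$ is $\Alt_7$ or $\PSp_4(\bF_3)$; or
\item $Y$ is the Klein cubic in $\PP^4$, and $\bar G\simeq\PSL_2(\bF_{11})$; or
\item $Y$ is the Burkhardt quartic, and $\bar G=\Aut(Y)\simeq\PSp_4(\bF_3)$; or
\item $Y$ is a smooth Fano threefold with $\Pic(Y)=\ZZ\cdot K_Y$ of genus $4$, $7$ or~$8$, and $\bar G$ is $\Alt_7$, $\SL_2(\bF_8)$ or $\PSL_2(\bF_{11})$, respectively.
\end{enumerate}
\end{theorem}

This note is concerned with central extensions of simple groups.

\begin{definition}
A finite group $G$ with center $Z$ is \emph{quasi-simple} if $G=[G,G]$ and $G/Z$ is simple and non-abelian.
\end{definition}

Our purpose is to give a short proof of the following result of Blanc, Cheltsov, Duncan and Prokhorov.

\begin{theorem}[{\cite{BCDP}}]
\label{theorem:main}
Let $G$ be a finite quasi-simple group that is not simple. If $G$ acts faithfully on a rationally connected threefold, then $G$ is one of
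\[
\SL_2(\bF_7),\quad 2.\Alt_5,\quad 2.\Alt_6,\quad 3.\Alt_6,\quad 6.\Alt_6.
\]
There are faithful actions of $2.\Alt_5$ and $3.\Alt_6$ on rational threefolds, and of $\SL_2(\bF_7)$ on a rationally connected threefold.
\end{theorem}

If $G$ acts on $X$, then $G/Z$ acts on $X/Z$. So, in view of Theorem~\ref{theorem:simple}, the task is to exclude $\SL_2(\bF_{11})$, $\Sp_4(\bF_3)$, $2.\Alt_7$, $3.\Alt_7$ and $6.\Alt_7$.
In \cite{BCDP}, one first replaces $X$ by a terminal Fano threefold.
For $|Z|=2$, one shows that $X/Z$ has canonical singularities, and proves that six of the actions in Theorem~\ref{theorem:simple} are birationally superrigid in a strong sense. This identifies $X/Z$ up to isomorphism, and the branch divisor then has too small a degree.
The group $3.\Alt_7$ requires a separate and longer study of Gorenstein and non-Gorenstein Fano threefolds.

We also rely on Theorem~\ref{theorem:simple}, but we never choose a Fano model of $X$. We only regard $\CC(X)$ as a cyclic extension of $\CC(Y)$, and argue in two steps.
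\begin{itemize}
\item By Kummer theory, $G$ is a quotient of the group that acts on the generator of $\Cl(Y)^{G/Z}$. This rules out $3.\Alt_7$, $6.\Alt_7$, $\SL_2(\bF_{11})$ and every $Y$ other than $\PP^3$ (Section~\ref{section:covers}).
\item What is left is a double cover of $\PP^3$ branched over an invariant surface of degree at least $10$. We write down a pluricanonical form on it, and check with Nadel vanishing that the form has no poles on a smooth model (Section~\ref{section:space}).
\end{itemize}
Thus, beyond Theorem~\ref{theorem:simple}, we need no Minimal Model Program, no classification of terminal singularities or of Fano threefolds, no K3 surfaces, no birational rigidity, no subadjunction and no computer calculations. No result of \cite{BCDP} is used. As in that paper, we leave open whether $2.\Alt_6$ and $6.\Alt_6$ occur.

Both steps adapt known ideas.
The first is a birational version of the lifting criterion \cite[Lemma~5.11]{DI}. In effect, it places the class of the extension $G$ in the Amitsur subgroup of $X/Z$. This invariant is studied in \cite{BCDP}, where it is applied to surfaces and conic bundles.
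In the second step, we double a boundary to pass from canonical to log canonical singularities, and then use multiplier ideals. This is the method of Cheltsov and Shramov \cite{CS-five}. It is applied in \cite{BCDP} to mobile linear systems, while we apply it to the branch surface. Our degree estimate is modelled on one in \cite{CS-weak}.
The principle that canonical singularities of divisors obstruct rationally connected double covers appears, without a group action, in the work of Pukhlikov \cite{Pukhlikov}.

The existence assertions of Theorem~\ref{theorem:main} follow from two examples, both of which can be found in \cite{BCDP} in some form.

\begin{example}
\label{example:linear}
The binary icosahedral group $2.\Alt_5$ and the Valentiner group $3.\Alt_6$ are subgroups of $\GL_3(\CC)$. Hence they act faithfully on $\CC^3$, and on its compactification $\PP^3$.
\end{example}

\begin{example}
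\label{example:quartic}
The group $\SL_2(\bF_7)$ has a faithful four-dimensional representation that preserves the form
\[
\phi=2x^4+6xyzt+y^3z+z^3t+t^3y,
\]
see \cite{Edge,MS}. Letting it act trivially on a fifth coordinate $w$, we get a faithful action on the quartic threefold $\{w^4=\phi\}\subset\PP^4$.
To see that this quartic is smooth, put $M=xyzt$. At a critical point of $\phi$ we have $x^4=-\frac34M$ and $y^3z=z^3t=t^3y=-\frac32M$. The product of these four equalities is $M^4=\frac{81}{32}M^4$. Thus $M=x=0$, and at most one of $y,z,t$ is non-zero. The partial derivatives then give $y=z=t=0$.
So the quartic is a smooth Fano threefold, and hence it is rationally connected \cite[V.2]{Kollar}.
\end{example}

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Notation}
We work over $\CC$. The symbols $\Alt_n$ and $\Sym_n$ stand for the alternating and symmetric groups, and $n.\bar G$ for the perfect central extension of a simple group $\bar G$ by a cyclic group of order $n$.
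Curves and surfaces in $\PP^3$ are reduced, but may be reducible.
We often use that a perfect group has no non-trivial one-dimensional representations, so that its semi-invariants are invariants.

\subsection{The groups $\Alt_7$ and $\PSp_4(\bF_3)$}
\label{subsection:groups}
We take the following facts from \cite{Atlas}.
These groups have orders $2520$ and $25920$, and Schur multipliers of orders $6$ and $2$. Both contain $\Alt_6$.
The proper subgroups of $\Alt_7$ of index at most $35$ have index $7$, $15$, $21$ or $35$. In the first three cases they are isomorphic to $\Alt_6$, $\PSL_2(\bF_7)$ and $\Sym_5$, respectively.
The proper subgroups of $\PSp_4(\bF_3)$ of index at most $35$ have index $27$.

The next lemma is classical.

\begin{lemma}
\label{lemma:lift}
Let $\bar G\subset\PGL_4(\CC)$ be isomorphic to $\Alt_7$ or $\PSp_4(\bF_3)$. Then $\bar G=\Gamma/\{\pm1\}$ for a perfect irreducible subgroup $\Gamma\subset\SL_4(\CC)$, and $\Gamma$ has no non-zero invariant forms of degree $2$ or $6$.
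\end{lemma}

\begin{proof}
Lift the projective representation to the Schur cover of $\bar G$, and let $\Gamma$ be the image. It is perfect, so it lies in $\SL_4(\CC)$. The order of its group of scalars therefore divides both $4$ and $6$.
Since $\Alt_6$ has no faithful four-dimensional representation, we have $-1\in\Gamma$, and the preimage of $\Alt_6$ is $2.\Alt_6$.
By the character table \cite{Atlas}, this subgroup is irreducible on $\CC^4$, and suitable lifts $\gamma$ of the elements of $\Alt_6$ are as follows. Here $c_6$ is the coefficient of $s^6$ in $1/\det(1-s\gamma)$.
\[
\begin{array}{c|c|c|r}
\text{order in }\Alt_6&\text{number of elements}&\det(1-s\gamma)&c_6\\
\hline
1&1&(1-s)^4&84\\
2&45&(1+s^2)^2&-4\\
3&40&(1+s+s^2)^2&3\\
3&40&(1-s)(1-s^3)&3\\
4&90&1+s^4&0\\
5&144&1+s+s^2+s^3+s^4&-1
\end{array}
\]
As $84-180+120+120-144=0$, Molien's formula shows that there is no invariant sextic. There is no invariant quadric either, because its cube would be one.
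\end{proof}

We will also need two standard theorems.

\begin{theorem}[Castelnuovo, see {\cite[III.2]{ACGH}}]
\label{theorem:Castelnuovo}
An irreducible curve of degree $\delta$ in $\PP^3$ that does not lie in a plane has geometric genus at most $(\delta-2)^2/4$.
\end{theorem}

For an effective $\QQ$-divisor $D$ on a smooth variety, let $\JJJ(D)$ be its multiplier ideal sheaf. Its zero set is the locus where the pair is not klt.

\begin{theorem}[{\cite[Theorem~9.4.8, Example~9.5.9]{Lazarsfeld}}]
\label{theorem:Nadel}
Let $D$ be an effective $\QQ$-divisor on $\PP^k$.
\begin{enumerate}
\item \textup{(Nadel vanishing)} If $m$ is an integer such that $m+k+1>\deg D$, then $H^1(\PP^k,\JJJ(D)\otimes\OOO(m))=0$.
\item If $\Lambda$ is a general hyperplane, then $\JJJ(D|_\Lambda)=\JJJ(D)\cdot\OOO_\Lambda$.
\end{enumerate}
\end{theorem}

\section{Cyclic covers}
\label{section:covers}

We begin with the invariant divisor classes on the threefolds of Theorem~\ref{theorem:simple}. These are well known, and we include a proof for completeness.

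\begin{lemma}
\label{lemma:class-group}
Let $(Y,\bar G)$ be as in Theorem~\ref{theorem:simple}. Then $\Cl(Y)^{\bar G}$ is generated by an ample line bundle $\LLL$. If $Y\ne\PP^3$, then the action of $\bar G$ lifts to $\LLL$.
\end{lemma}

\begin{proof}
For smooth $Y$ we have $\Cl(Y)=\Pic(Y)\simeq\ZZ$.
The Burkhardt quartic is given in $\PP^5$ by $\sigma_1=\sigma_4=0$, where $\sigma_i$ are the elementary symmetric polynomials in $x_1,\dots,x_6$. Its singular locus consists of $45$ nodes, which form one $\bar G$-orbit \cite[Chapter~5]{Hunt}.
At the node $(1:-1:0:0:0:0)$, the tangent cone is $\sigma_2(x_3,\dots,x_6)=0$. The transposition of $x_5$ and $x_6$ acts on this cone as a reflection. So it exchanges the two families of planes, and acts as $-1$ on the analytic local class group $\ZZ$.
Hence an invariant divisor class is Cartier at this node, and therefore everywhere.
By the Grothendieck--Lefschetz theorem \cite[IV.3]{Hartshorne}, it is a multiple of the hyperplane class $-K_Y$.

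An action always lifts to the anticanonical bundle, which proves the second assertion in cases (3) and (4).
For the Klein cubic, the action lifts to $\LLL^2=\OOO_Y(-K_Y)$ and to $\LLL^5=\OOO_{\PP^4}(-K_{\PP^4})|_Y$, and thus to $\LLL$.
\end{proof}

\begin{proposition}
\label{proposition:Kummer}
Let $X$ be a threefold, and let $G\subset\Bir(X)$ be a quasi-simple group whose center $Z$ has prime order $p$. Put $\bar G=G/Z$.
Suppose that $\CC(X)^Z$ is $\bar G$-equivariantly isomorphic to $\CC(Y)$, where $(Y,\bar G)$ is as in Theorem~\ref{theorem:simple}.
Then $Y=\PP^3$, $p=2$, and $X$ is birational to the double cover of $\PP^3$ branched over a $\bar G$-invariant surface of even degree $n\ge10$.
\end{proposition}

\begin{proof}
Put $K=\CC(X)$ and $L=K^Z=\CC(Y)$. Let $\LLL$ be as in Lemma~\ref{lemma:class-group}, and fix a non-zero rational section $\ell$ of $\LLL$.
If $Y=\PP^3$, let $\Gamma$ be as in Lemma~\ref{lemma:lift}. Otherwise, put $\Gamma=\bar G$. In both cases $\Gamma$ is a perfect group acting on $\LLL$.

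By Kummer theory, $K=L(t)$, where $t^p\in L$ and $Lt$ is an eigenspace of $Z$.
Since $Z$ is central, $G$ preserves this eigenspace. So for $g\in G$ we have $g(t)=a_gt$ with $a_g\in L^*$.
On $Y$, there is a unique way to write
\[
\dv(t^p)=B-pD
\]
with Weil divisors $B$ and $D$ such that the coefficients of $B$ lie in $\{0,\dots,p-1\}$.
As $g(t^p)=a_g^pt^p$, uniqueness gives $g(B)=B$ and $g(D)=D-\dv(a_g)$.
Thus the class of $D$ is $\bar G$-invariant. After multiplying $t$ by an element of $L^*$, we may therefore assume that $D=d\cdot\dv(\ell)$ for some $d\in\ZZ$. Then
\[
t^p=F/\ell^{pd},
\]
where $F$ is a section of $\LLL^{pd}$ with divisor $B$. In particular, $d\ge0$. The section $F$ is $\Gamma$-invariant, because $B$ is invariant and $\Gamma$ is perfect.

For $\gamma\in\Gamma$, put $u_\gamma=\ell/\gamma(\ell)\in L^*$. Then $\gamma(t^p)=(u_\gamma^d\,t)^p$. Hence the action of $\gamma$ on $L$ extends to an automorphism $\rho(\gamma)$ of $K$ with
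\[
\rho(\gamma)(t)=u_\gamma^d\,t.
\]
The identity $u_{\gamma\gamma'}=u_\gamma\cdot\gamma(u_{\gamma'})$ shows that $\rho$ is a homomorphism.
Since $\Gal(K/L)=Z$, every extension to $K$ of an element of $\bar G$ belongs to $G$. So $\rho(\Gamma)\subset G$ and $G=\rho(\Gamma)\cdot Z$. Passing to commutator subgroups, we get $G=\rho(\Gamma)$.

It follows that $Z$ is the image under $\rho$ of the kernel of $\Gamma\to\bar G$. This kernel is trivial unless $Y=\PP^3$. In that case it is $\{\pm1\}$, and $\rho(-1)(t)=(-1)^dt$.
We conclude that $Y=\PP^3$, that $p=2$, and that $d$ is odd.
Then $B$ is reduced of degree $n=2d$, and $n\notin\{2,6\}$ by Lemma~\ref{lemma:lift}.
\end{proof}

\section{Projective space}
\label{section:space}

In this section, $\bar G\subset\Aut(\PP^3)$ is isomorphic to $\Alt_7$ or $\PSp_4(\bF_3)$, and $\Gamma$ is its lift from Lemma~\ref{lemma:lift}.
We first show that invariant subvarieties of codimension $k\in\{2,3\}$ have degree greater than $\binom7k$.

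\begin{lemma}
\label{lemma:orbits}
Every $\bar G$-orbit in $\PP^3$ has more than $35$ points.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_r\in\CC^4$ represent the points of an orbit. The non-zero element $v_1\cdots v_r$ of $S^r(\CC^4)$ is a semi-invariant of $\Gamma$, hence an invariant. Since $-1\in\Gamma$, the number $r$ is even. But by~\ref{subsection:groups}, all subgroups of $\bar G$ of index at most $35$ have odd index.
\end{proof}

\begin{lemma}
\label{lemma:curves}
Every $\bar G$-invariant curve in $\PP^3$ has degree greater than $21$.
\end{lemma}

\begin{proof}
Suppose not. Let $C$ be an irreducible component of an invariant curve of degree at most $21$. Let $\delta$ be its degree, $\tilde C$ its normalization, and $g$ the genus of $\tilde C$. Let $H\subset\bar G$ be the stabilizer of $C$, and let $r$ be its index.
Then $r\delta\le21$. By~\ref{subsection:groups}, either $H=\bar G$, or $r\ge7$ and $H$ is one of $\Alt_6$, $\PSL_2(\bF_7)$, $\Sym_5$.

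We claim that $H$ acts faithfully on $C$. Otherwise the kernel contains a non-abelian simple group. At a smooth point of $C$, this group acts faithfully on the tangent space of $\PP^3$ and trivially on that of $C$. So it embeds in $\GL_2(\CC)$, which is impossible.

Now $H$ is non-solvable and different from $\Alt_5$, so it cannot act faithfully on a rational or elliptic curve. Thus $g\ge2$, which gives $\delta\ge4$. Hence $r\le5$, and $H=\bar G$.
As $\Gamma$ is irreducible, $C$ does not lie in a plane, and $g\le90$ by Theorem~\ref{theorem:Castelnuovo}.
The Hurwitz bound $|\bar G|\le84(g-1)$ then leaves only $\bar G\simeq\Alt_7$.

Let $g'$ be the genus of $\tilde C/\bar G$, and let $m_1\le\dots\le m_b$ be the ramification indices over the branch points. They are orders of elements of $\Alt_7$, so $m_i\le7$. We have
\[
0<2g'-2+\sum_{i=1}^b\Big(1-\frac1{m_i}\Big)=\frac{2g-2}{2520}<\frac1{12}.
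\]
A positive number of this form is at least $\frac16$ unless $g'=0$ and $b=3$. The triples $(3,3,4)$, $(2,4,6)$ and $(2,5,5)$ already give at least $\frac1{12}$. So $(m_1,m_2,m_3)$ is $(2,3,7)$ or $(2,4,5)$.
Accordingly, the lengths of all orbits in $\tilde C$ are divisible by $2520/42=60$, or all are divisible by $2520/20=126$.

On the other hand, $\bar G=\Gamma/\{\pm1\}$ acts on $\OOO_{\PP^3}(2)$. By Hilbert's Theorem~90, the pull-back of this line bundle to $\tilde C$ has a non-zero invariant rational section (cf.~\cite{Dolgachev}). Its divisor is an integral combination of orbits, and has degree $2\delta$. This is impossible, since $0<2\delta\le42$.
\end{proof}

These two lemmas control the singularities of all invariant surfaces.

\begin{lemma}
\label{lemma:lc}
Let $B\subset\PP^3$ be a $\bar G$-invariant surface of degree $n\ge8$. Then the pair $(\PP^3,\frac8nB)$ is log canonical.
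\end{lemma}

\begin{proof}
Suppose not. Then there is a positive rational number $c<\frac8n$ such that the zero set $\Sigma$ of $\JJJ(cB)$ is non-empty. This set is $\bar G$-invariant. Since $B$ is reduced and $c<1$, the codimension $k$ of $\Sigma$ is $2$ or $3$.

Let $\Lambda\simeq\PP^k$ be a general plane if $k=2$, and let $\Lambda=\PP^3$ if $k=3$.
By Theorem~\ref{theorem:Nadel}(2), the zero set of $\JJJ=\JJJ(cB|_\Lambda)$ is the finite set $\Sigma\cap\Lambda$.
As $cn<8$, Theorem~\ref{theorem:Nadel}(1) gives $H^1(\Lambda,\JJJ\otimes\OOO(7-k))=0$. Hence the forms of degree $7-k$ on $\Lambda$ surject onto $H^0(\OOO_\Lambda/\JJJ)$, and
\[
|\Sigma\cap\Lambda|\le h^0\big(\PP^k,\OOO(7-k)\big)=\binom7k.
\]
If $k=3$, then $\Sigma$ has at most $35$ points, contrary to Lemma~\ref{lemma:orbits}.
If $k=2$, then the one-dimensional part of $\Sigma$ has degree at most $21$, contrary to Lemma~\ref{lemma:curves}.
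\end{proof}

\begin{proposition}
\label{proposition:double-solid}
Let $B\subset\PP^3$ be a $\bar G$-invariant surface of even degree $n\ge8$. Let $X$ be a smooth projective threefold birational to the double cover of $\PP^3$ branched over $B$. Then $H^0(X,nK_X)\ne0$.
\end{proposition}

\begin{proof}
Choose affine coordinates $x,y,z$ such that the plane at infinity is not contained in $B$, and let $f(x,y,z)=0$ be the equation of $B$. Then $\CC(X)=\CC(\PP^3)(\sqrt f)$. The rational $n$-canonical form
\[
\omega=\frac{(dx\wedge dy\wedge dz)^{\otimes n}}{f^4}
\]
has divisor $-4B$ on $\PP^3$. We claim that its pull-back $\tilde\omega$ to $X$ is regular.

Let $D$ be a prime divisor on $X$. The restriction of $\ord_D$ to $\CC(\PP^3)$ is again a divisorial valuation (see \cite[Lemma~2.45]{KM}). That is, it equals $e\cdot\ord_E$, where $e\in\{1,2\}$, and $E$ is a prime divisor on a smooth variety $W$ with a birational morphism $\sigma\colon W\to\PP^3$.
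Let $a$ and $m$ be the coefficients of $E$ in $K_W-\sigma^*K_{\PP^3}$ and in $\sigma^*B$, respectively. The ramification formula gives
\[
\ord_D(\tilde\omega)=e\cdot\ord_E(\sigma^*\omega)+n(e-1)=e(na-4m)+n(e-1).
\]

If $E$ is $\sigma$-exceptional, then $a\ge1$. By Lemma~\ref{lemma:lc},
\[
\frac{8m}{n}\le a+1\le2a.
\]
So $na-4m\ge0$, and $\ord_D(\tilde\omega)\ge0$.

If $E$ is not $\sigma$-exceptional, then $a=0$ and $m\in\{0,1\}$. For $m=0$ there is nothing to check. For $m=1$ we have $e=\ord_D(f)$, which is even because $f$ is a square in $\CC(X)$. Then $e=2$, and $\ord_D(\tilde\omega)=n-8\ge0$.
\end{proof}

\section{Proof of main result}
\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The required actions are given in Examples~\ref{example:linear} and~\ref{example:quartic}.

Let $G$ be a quasi-simple group with center $Z\ne1$ acting faithfully on a rationally connected threefold $X$, and put $\bar G=G/Z$.
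The Schur multipliers of $\Alt_5$, $\PSL_2(\bF_7)$ and $\Alt_6$ are cyclic of orders $2$, $2$ and $6$ \cite{Atlas}. So if $\bar G$ is one of these three groups, then $G$ is in the list.

Suppose that $\bar G$ is none of them. Choose a subgroup $Z'\subset Z$ of prime index. Replacing $G$ by $G/Z'$, and $X$ by a model of the field $\CC(X)^{Z'}$, we may assume that $Z$ has prime order.
The field $\CC(X)^Z$ is the function field of a rationally connected threefold, and $\bar G$ acts faithfully on it. Hence it is $\CC(Y)$ for one of the pairs $(Y,\bar G)$ of Theorem~\ref{theorem:simple}.

By Proposition~\ref{proposition:Kummer}, we have $Y=\PP^3$, so that $\bar G$ is $\Alt_7$ or $\PSp_4(\bF_3)$, and $X$ is birational to a double cover of $\PP^3$ branched over a $\bar G$-invariant surface of even degree $n\ge10$.
By Proposition~\ref{proposition:double-solid}, a smooth projective model of $X$ carries a non-zero pluricanonical form.
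A smooth projective rationally connected variety has no such forms \cite[Corollary~IV.3.8]{Kollar}. This contradiction proves the theorem.
\end{proof}

\end{document}
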